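\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{defi}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ka}{{\rm K}_a}
\newcommand{\op}{o_{\rm P}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}
\newcommand{\La}{\boldsymbol{\Lambda}}
\newcommand{\Ps}{\boldsymbol{\Psi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks

\begin{document}
\title{Unsourced Random Access in MIMO Quasi-Static Rayleigh Fading Channels: Exact Asymptotic Limits for Arbitrary Codebooks}
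\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies how much data $K$ active users can deliver by unsourced random access (URA) over $n$ channel uses of a quasi-static Rayleigh fading channel, with $L$ receive antennas, power $P$, and codebook size $M$. The known scaling law $P^2L=\Theta(\ln n/n^2)$ leaves the constant open and requires $K=\mathcal O(n^2/\ln^2 n)$, $P=\mathcal O(\ln n/n^2)$, and polynomial $M$. We determine the largest achievable $\ln(M/K)$, up to a factor $1+o(1)$, whenever $K/n\to\infty$ and $M/K\to\infty$. The result holds for all $L$ and $P$ and for every target misdetection probability, and its converse applies to arbitrary codebooks. The limit is an optimization over power profiles, which we solve in closed form when $KP\le1$, when $KP\to\infty$, and when $K\ln(M/K)/n^2$ tends to zero or infinity. Spherical random codebooks are shown to be strictly suboptimal at high power and critical load. We also give the exact threshold for small numbers of users at low energy. In particular, the known law sharpens to $P^2L=(2+o(1))\ln(M/K)/n^2$.
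\end{abstract}

\begin{IEEEkeywords}
Converse bounds, massive MIMO, power allocation, scaling laws, unsourced random access.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Related Works}

Machine-type networks must collect short packets from many devices that wake up without coordination. In unsourced random access (URA) \cite{Pol}, all devices use one codebook and the base station (BS) returns an unordered list of messages. A large antenna array allows the number $K$ of active users to exceed the blocklength $n$ by far, because the sample covariance of the received signal has $n^2$ real dimensions. Table~\ref{tab} compares the results on how far this can be pushed.

\begin{table}[t]
\scriptsize\centering
\caption{Scaling laws for random access with many antennas and unknown fading}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
result & active users & restrictions & precision & multi-user converse\\\hline
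\cite{Fen} & $\mathcal O(n^2/\ln^2(M/K))$ & $L/K\to\infty$ & order & none\\\hline
\cite{Gao23} & $\mathcal O(n^2)$ & individual codebooks of bounded size & order & Gaussian codebooks\\\hline
\cite{Gao25} & $\mathcal O(n^2/\ln^2n)$ & $P=\mathcal O(\ln n/n^2)$, polynomial $M$ & order & i.i.d.\ codebooks\\\hline
Theorem~\ref{thm:main} & any $K=\omega(n)$ & $M/K\to\infty$ & $1+o(1)$ & all codebooks\\\hline
Theorem~\ref{thm:su} & any $K=\mathcal O(n)$ & $M/K\to\infty$, $nP\to0$, $\ln M=o(n)$ & $1+o(1)$ & not needed\\\hline
\end{tabular}
\end{table}

Fengler et al.\ \cite{Fen} used a restricted isometry property to show that $\mathcal O(n^2/\ln^2(M/K))$ out of $M$ codewords can be identified with sufficiently many antennas. Gao et al.\ \cite{Gao23} treated individual codebooks of bounded size. Work on the identifiability and robustness of covariance estimators \cite{Luo,Zar} asks when recovery is possible as the number $L$ of antennas grows, rather than for the optimal $L$. When each sample has its own random measurement matrix, Ramesh et al.\ \cite{Ram} found the order of the sample complexity of joint support recovery. In URA, all antennas see the same matrix, and this matrix can be designed.

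The closest work is that of Gao, Wu, Caire, Yang, Poor, and Zhang \cite{Gao25}. Their Theorems~8 and~9 state that the least power $P$ and number of antennas satisfy
\begin{equation}\label{eq:old}
P^2L=\Theta(\ln n/n^2)
\end{equation}
if $K=\mathcal O(n^2/\ln^2n)$, $P=\mathcal O(\ln n/n^2)$, and $M=\Theta(n^\alpha)$ with $\alpha>2$. The converse part is a single-user bound. Their multi-user converse \cite[Theorem~7]{Gao25} assumes a codebook with i.i.d.\ entries, and they list the removal of this assumption as an open problem. Thus three questions remain: the constant in \eqref{eq:old}, the law that replaces \eqref{eq:old} once interference matters, and whether a designed codebook can beat a spherical one.

\subsection{Main Contributions}

\emph{Overloaded Regime:} Theorem~\ref{thm:main} gives matching achievability and converse results whenever $K/n\to\infty$ and $M/K\to\infty$. For vanishing error probabilities, the largest payload satisfies
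\begin{equation}
K\ln\frac MK\sim\frac{n^2}{2}\,C\!\left(\frac{LKP^2}{(1+KP)^2},\,KP\right).
\end{equation}
Here $C(\rho,s)=\ln(1+\rho)$ for $s\le1$, and as $s\to\infty$ it tends to the root $v$ of $4(e^{v/2}-1)^2/v=\rho$. Allowing a misdetection probability $\epsilon$ has exactly the effect of replacing $K$ by $(1-\epsilon)K$. The converse assumes nothing about the codebook, which settles the above problem asymptotically in this regime. Proposition~\ref{prop:sph} shows that spherical codebooks cannot exceed $\ln(1+\rho)$.

\emph{Single-User Regime:} Theorem~\ref{thm:su} gives the exact threshold when interference is negligible, including for bounded $K$. The two theorems together supply the constant in \eqref{eq:old} and the exact range in which \eqref{eq:old} holds. The cases with $K=\mathcal O(n)$ that remain open are listed in Section~\ref{sec:concl}.

Several ideas come from other settings. A sharp threshold of the form $\frac12\ln(1+{\rm SNR})$ per measurement was proved for sparse linear regression in \cite{RXZ}, and conditions over all subsets of the support appear in \cite{SC}. Geometric power allocation is familiar from superposition codes \cite{JB}. The correlation statistic \eqref{eq:thr} is related to the estimator in \cite{Ram}, and its centering is the energy statistic of \cite{Gao25}. The converse uses hypothesis testing as in \cite{PPV}, leverage scores relative to a uniform subsample as in \cite{Coh}, and decoupling with symmetrization as in \cite{RV}.

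Section~\ref{sec:model} describes the model, Section~\ref{sec:res} presents the results, and Section~\ref{sec:concl} concludes. The proofs are in the appendices.

\emph{Notation:} Limits are taken as $n\to\infty$, and all system parameters may depend on $n$. We write w.h.p.\ for ``with probability tending to one'' and $X=\op(a)$ if $X/a\to0$ in probability. The determinant, operator norm, and Frobenius norm of $\mathbf A$ are $|\mathbf A|$, $\|\mathbf A\|$, and $\|\mathbf A\|_F$. The Hermitian $n\times n$ matrices with the Frobenius inner product form a Euclidean space $\mathbb H$ of dimension $n^2$. Densities on $\mathbb H$ refer to its Lebesgue measure, and $\mathcal N_v$ is the centered Gaussian density with variance $v$ per coordinate. We put $[k]=\{1,\dots,k\}$ and $\phi(x)=x-\ln(1+x)$.

\section{System Model}\label{sec:model}

We use the model of \cite{Gao25}. There are $\Ka$ active users, with independent uniform messages $W_k\in[M]$. The number $\Ka$ may be random and unknown to the BS, and $K$ denotes its nominal value. The received signal is
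\begin{equation}
\mathbf Y=\sum_{k=1}^{\Ka}\bx_{W_k}\mathbf h_k^T+\mathbf Z\in\mathbb C^{n\times L},
\end{equation}
where the entries of all $\mathbf h_k$ and of $\mathbf Z$ are i.i.d.\ $\mathcal{CN}(0,1)$ and unknown to the BS. Given the transmitted codewords, the columns of $\mathbf Y$ are i.i.d.\ $\mathcal{CN}(\mathbf 0,\Sg)$ with $\Sg=\bI+\sum_k\bx_{W_k}\bx_{W_k}^H$. We write $\hat\Sg=\mathbf Y\mathbf Y^H/L$.

\begin{defi}
A URA code consists of codewords $\bx_1,\dots,\bx_M\in\mathbb C^n$ with $\|\bx_m\|^2\le nP$ and a decoder that maps $\mathbf Y$ to a list $\hat\cW\subset[M]$. Both may depend on common randomness. With $\cW$ the set of transmitted messages and $0/0=0$, the misdetection and false-alarm probabilities are
\begin{equation}
P_{\rm MD}=\E\bigg[\frac{|\{k:W_k\notin\hat\cW\}|}{\Ka}\bigg],\qquad
P_{\rm FA}=\E\bigg[\frac{|\hat\cW\setminus\cW|}{|\hat\cW|}\bigg].
\end{equation}
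A sequence of codes is \emph{$\epsilon$-reliable} if $\limsup P_{\rm MD}\le\epsilon$ and $P_{\rm FA}\to0$.
\end{defi}

Suppose that $\Ka=\mathcal O(K)$ w.h.p.\ and $P_{\rm FA}\to0$. Then $|\hat\cW|=\mathcal O(K)$ w.h.p., and discarding longer lists changes $P_{\rm MD}$ by $o(1)$. It therefore suffices to prove converses for decoders whose lists have size $\mathcal O(K)$. Such converses also cover the list-size constraint of \cite[Theorem~8]{Gao25}, whatever the value of $P_{\rm FA}$.

The results are expressed through
\begin{equation}\label{eq:par}
\lambda=\ln\frac MK,\quad s=KP,\quad g=\frac{nP}{1+s},\quad \rho=\frac{LKP^2}{(1+s)^2}=\frac{LKg^2}{n^2},\quad \beta=\frac{2K\lambda}{n^2}.
\end{equation}
One may think of $\lambda$ as the net payload per user, of $\rho$ as the signal-to-noise ratio of an entry of $\hat\Sg$, and of $\beta$ as the load.

\section{Scaling Laws}\label{sec:res}
\subsection{Overloaded Regime}

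We split the codewords into $T$ equally large classes and the channel uses into $J$ segments. Each class may use a different power in each segment.

\begin{defi}\label{def:prof}
A \emph{profile} consists of weights $\nu_1,\dots,\nu_J>0$ with sum one and numbers $p_{cj}\ge0$, $c\in[T]$, $j\in[J]$, with $\sum_j\nu_jp_{cj}\le1$ for every $c$. Put
\begin{equation}
\bar p_j=\frac1T\sum_cp_{cj},\qquad b_{cj}=\frac{(1+s)p_{cj}}{1+s\bar p_j}.
\end{equation}
The \emph{value} of the profile at $(\rho,s)$ is
\begin{equation}\label{eq:val}
\min_{\emptyset\ne\cA\subset[T]}\ \frac{T}{|\cA|}\sum_{i,j}\nu_i\nu_j\ln\Big(1+\frac\rho T\sum_{c\in\cA}b_{ci}b_{cj}\Big).
\end{equation}
Let $C(\rho,s)$ be the supremum of the values over all $T$, $J$, and profiles. For given $n,L,P$ and real $K>0$, let $\lambda^*(K)=\frac{n^2}{2K}C(\rho,s)$, with $\rho$ and $s$ as in \eqref{eq:par}.
\end{defi}

\begin{Theorem}\label{thm:main}
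Assume that $K/n\to\infty$, $M/K\to\infty$, and $\Ka/K\to1$ in probability. Let $L$ and $P$ be arbitrary, and fix $\epsilon\in[0,1)$ and $\delta>0$.
\begin{enumerate}
\item If $(1+\delta)\ln(M/K)\le\lambda^*((1-\epsilon)K)$, then an $\epsilon$-reliable sequence of codes exists.
\item If $\ln(M/K)\ge(1+\delta)\lambda^*((1-\epsilon)K)$, then every sequence of codes with $P_{\rm FA}\to0$, or with lists of size $\mathcal O(K)$, has $\liminf P_{\rm MD}>\epsilon$.
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}[Proof sketch]
For achievability, we fit $\hat\Sg$ by least squares. The missed codewords and the sampling error form a nearly Gaussian matrix, which is unlikely to lie close to any sum of wrong codewords. This volume argument replaces the restricted isometry property. For the converse, a small sample of users regularizes the covariance of an arbitrary code. We then bound the rate of all subsets of correctly decoded users at once, and read off a profile from the eigenspaces of the mean covariance. The full proof is in Appendices~\ref{app:ach} and~\ref{app:conv}.
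\end{IEEEproof}

The next proposition evaluates $C$. Let $C_\infty(\rho)$ be the root $v>0$ of $4(e^{v/2}-1)^2/v=\rho$.

\begin{prop}\label{prop:C}
(a) $\ln(1+\rho)\le C(\rho,s)\le C_\infty(\rho)\le\rho$. In particular, uniformly in $s$, $C\sim\rho$ as $\rho\to0$ and $C\sim\ln\rho$ as $\rho\to\infty$.

(b) $C(\rho,s)=\ln(1+\rho)$ for $s\le1$.

(c) For every $v<C_\infty(\rho)$, some fixed profile has value at least $v$ for all large $s$. Hence $C(\rho,s)\to C_\infty(\rho)$ as $s\to\infty$.

(d) If $\rho$ and $s$ change by factors in $[1/a,a]$, the value of each profile changes by a factor in $[a^{-3},a^3]$. Hence $\lambda^*(K')\le a^4\lambda^*(K)$ if $K'/K\in[1/a,a]$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:C}.
\end{IEEEproof}

Solving for $L$ gives the following consequence.

\begin{Corollary}\label{cor:L}
Under the assumptions of Theorem~\ref{thm:main}, let $\beta=\mathcal O(1)$ and
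\begin{equation}\label{eq:L0}
L_0=K\Big(1+\frac1{KP}\Big)^2\times
\begin{cases}
\beta,&\text{if }\beta\to0,\\
e^\beta-1,&\text{if }KP\le1,\\
4(e^{\beta/2}-1)^2/\beta,&\text{if }KP\to\infty.
\end{cases}
\end{equation}
Then $0$-reliable codes exist if $L\ge(1+\delta)L_0$ and do not exist if $L\le(1-\delta)L_0$. For $\epsilon$-reliable codes, the same holds with $K$ replaced by $(1-\epsilon)K$.
\end{Corollary}

The profile behind the last line of \eqref{eq:L0} has geometrically spaced powers. Unequal powers are in fact needed.

\begin{prop}\label{prop:sph}
Under the assumptions of Theorem~\ref{thm:main}, let $\beta\to\beta_0\in(0,\infty)$ and $\beta\ge(1+\delta)\ln(1+\rho)$. Suppose that, for some $P'\le P$, all codewords satisfy $\|\bx_m\|^2=nP'$ and $\frac1M\sum_m\bx_m\bx_m^H\preceq(1+o(1))P'\bI$. Then the codes are not $0$-reliable.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:sph}.
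\end{IEEEproof}

A spherical random codebook satisfies these conditions w.h.p., because $M/n\to\infty$ \cite[Theorem~4.6.1]{Ver}. As $KP\to\infty$, it therefore needs more antennas than an optimal code by a factor of at least
\begin{equation}
\frac{\beta(e^\beta-1)}{4(e^{\beta/2}-1)^2}=\frac\beta4\coth\frac\beta4>1 .
\end{equation}
This factor is about $1.31$ at $\beta=4$ and $2.07$ at $\beta=8$.

\subsection{Single-User Regime}

The next theorem does not require $\Ka$ to grow or to concentrate.

\begin{Theorem}\label{thm:su}
Assume that $1\le K_l\le\Ka\le K_u$ w.h.p., $M/K_u\to\infty$, and $nP=\mathcal O(1)$. Fix $\delta>0$.
\begin{enumerate}
\item If $(K_u+n)\ln(M/K_l)=o(n^2)$ and $L\phi\big(\frac{nP}{1+K_uP}\big)\ge(1+\delta)\ln(M/K_l)$, then a $0$-reliable sequence of codes exists.
\item If $L\phi(nP)\le(1-\delta)\ln(M/K_u)$, then every sequence of codes with $P_{\rm FA}\to0$, or with lists of size $\mathcal O(K_u)$, has $P_{\rm MD}\to1$.
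\end{enumerate}
The two thresholds agree up to $1+o(1)$ if $K_uP\to0$ and $\ln(M/K_l)\sim\ln(M/K_u)$.
\end{Theorem}
\begin{IEEEproof}
See Appendix~\ref{app:su}.
\end{IEEEproof}

To compare with \cite{Gao25}, let $M=\Theta(n^\alpha)$ with $\alpha>2$. We observe the following.
\begin{itemize}
\item In the range of \cite[Theorem~8]{Gao25} we have $nP\to0$ and $KP\to0$. Theorem~\ref{thm:su} then gives the threshold $P^2L=(2+o(1))\ln(M/K)/n^2$ for every $\epsilon\in[0,1)$. For an arbitrary distribution of $\Ka\ge1$ in the range of \cite[Theorem~9]{Gao25}, it shows that $P^2L\ge(2+\delta)\ln M/n^2$ suffices.
\item Let $\Ka=K\le n^{\alpha-\delta}$ and $nP=\mathcal O(1)$. Then \eqref{eq:old} holds if and only if $KP=\mathcal O(1)$ and $K=\mathcal O(n^2/\ln n)$. For $K=\mathcal O(n)$ this follows from Theorem~\ref{thm:su}. For $K/n\to\infty$ it follows from Theorem~\ref{thm:main} and the identity $n^2P^2L=2\lambda(1+s)^2\rho/\beta$.
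\item Polynomially many antennas remove the logarithmic loss altogether. If $L=\Theta(n^a)$ with $a>2$ and $P\ge n^{-2}$, then $K\sim\kappa n^2$ users can be served with vanishing error for $\kappa<\frac{a-2}{2(\alpha-2)}$, and cannot for $\kappa>\frac{a-2}{2(\alpha-2)}$.
\end{itemize}

\section{Conclusion}\label{sec:concl}

We have determined the first-order limit of URA with a multi-antenna receiver whenever the number of users is much larger than the blocklength and the codebook is much larger than the number of users. We have also determined it for fewer users when the energy is bounded, $KP\to0$, and $\ln M=o(n)$.

Some cases remain open. For $K=\Theta(n)$ and $nP=\Theta(1)$, the two bounds of Theorem~\ref{thm:su} differ by a constant factor. For $K=\mathcal O(n)$, we have not treated unbounded $nP$ or $\ln M=\Omega(n)$. Finally, for fixed $s>1$ and fixed $\rho$, the limit $C(\rho,s)$ is exact but is given by an optimization for which we have no closed form.

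\appendices
\section{Proof of Proposition~\ref{prop:C}}\label{app:C}

(a) The profile $T=J=p_{11}=1$ has value $\ln(1+\rho)$. Take any profile with value $v>0$. Put $b_c=\sum_j\nu_jb_{cj}$ and order the classes so that $b_1\le\dots\le b_T$. Jensen's inequality, applied to $x\mapsto(1+s)x/(1+sx)$ and to the logarithm, gives
\begin{equation}\label{eq:jen}
\frac1T\sum_cb_c\le1,\qquad \frac\rho T\sum_{c\in\cA}b_c^2\ge e^{v|\cA|/T}-1\quad\text{for all }\cA .
\end{equation}
Let $y_c=\rho b_c^2/T$ and $z_c=e^{vc/T}-e^{v(c-1)/T}$. By \eqref{eq:jen}, $\sum_{c\le t}(z_c-y_c)\le0$ for all $t$. We have $\sqrt{z_c}\le\sqrt{y_c}+(z_c-y_c)/(2\sqrt{y_c})$, and the weights $1/\sqrt{y_c}$ are nonincreasing. Summation by parts gives $\sum_c\sqrt{z_c}\le\sum_c\sqrt{y_c}$. Therefore
\begin{equation}\label{eq:riem}
\sqrt\rho\ge\sum_c\sqrt{y_c/T}\ge\sum_c\sqrt{z_c/T}\ge\int_0^1\sqrt v\,e^{vx/2}dx=\frac{2(e^{v/2}-1)}{\sqrt v}\ge\sqrt v,
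\end{equation}
where the third step is the Cauchy--Schwarz inequality on each interval of length $1/T$.

(b) By Cauchy--Schwarz, $b_c^2\le\sum_j\nu_jp_{cj}(1+s)^2/(1+s\bar p_j)^2$. Hence
\[
\frac1T\sum_cb_c^2\le\frac{(1+s)^2}{s}\sum_j\nu_j\psi(s\bar p_j),\qquad \psi(x)=\frac{x}{(1+x)^2}.
\]
The function $\psi(\min\{x,1\})$ is a concave nondecreasing majorant of $\psi$, and $\sum_j\nu_js\bar p_j\le s\le1$. So the right side is at most one. Now take $\cA=[T]$ in \eqref{eq:jen}.

(c) Take $J=1$ and $p_{c1}=\sqrt{z_c/z_T}$. As $s\to\infty$, $y_c\to\rho z_c/(\sum_l\sqrt{z_l/T})^2$. As $T\to\infty$, the sum in the denominator tends to the integral in \eqref{eq:riem}, which is less than $\sqrt\rho$. So for a large fixed $T$ and all large $s$ we have $y_c\ge z_c$ for all $c$. Since $z_c$ is increasing, $\sum_{c\in\cA}y_c\ge e^{v|\cA|/T}-1$ for all $\cA$.

(d) Each $b_{cj}$ changes by a factor in $[1/a,a]$, and $\ln(1+a^3x)\le a^3\ln(1+x)$. For the last claim, note that $|\partial\ln\rho/\partial\ln K|\le1$.

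\section{Proof of Theorem~\ref{thm:su}}\label{app:su}

We prove two lemmas that are used again later. Below, $\Gamma$ denotes a sum of $L$ independent standard exponential variables. For achievability, let $\bx_m=\sqrt{nP}\,\be_m$ with $\be_m$ i.i.d.\ uniform on the unit sphere, and decode by
\begin{equation}\label{eq:thr}
\hat\cW=\Big\{m:\ \be_m^H\hat\Sg\be_m\ge\tfrac1n\tr\hat\Sg+(1-\zeta)nP\Big\}.
\end{equation}
This decoder does not use the number of active users.

\begin{Lemma}\label{lem:thr}
Let $\Ka=K\ge1$, $\lambda\to\infty$, $(K+n)\lambda=o(n^2)$, $g\le g_0$, and $L\phi(g)\ge(1+\delta)\lambda$. If $\zeta>0$ is small enough in terms of the constants $\delta$ and $g_0$, then $P_{\rm MD},P_{\rm FA}\to0$.
\end{Lemma}
\begin{IEEEproof}
Let $\mu_m$ be the number of users with message $m$, and let $d=\lceil\lambda^{-1}\ln K\rceil+1$. We have $\E\sum_m\mu_m(\mu_m-1)\le K^2/M=o(K)$ and $\Pb[\max_m\mu_m>d]\le M(K/M)^{d+1}\le e^{-\lambda}$. So we may fix messages with $\sum_m\mu_m^2\le2K$, $\max_m\mu_m\le d$, and $|\cW|\ge K/2$. Note that $d\lambda=o(n)$ and $Lg^2\ge2L\phi(g)\to\infty$.

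The variable $\frac1n\tr\hat\Sg$ has mean $1+s$ and variance
\[
\frac{\E\tr\Sg^2}{n^2L}\le\frac{n(1+s)^2+2Kn^2P^2}{n^2L}=o(n^2P^2).
\]
Hence it lies within $\zeta nP/4$ of $1+s$ w.h.p. Call this event $\mathcal G$.

Given $\be_m$, the variables $n|\be_m^H\be_{m'}|^2$, $m'\ne m$, are independent and subexponential with mean one and bounded subexponential norm. Bernstein's inequality \cite[Theorem~2.8.2]{Ver} gives, with an absolute constant $c_0$,
\[
\Pb\Big[\big|\be_m^H\Sg\be_m-(1+s)-\mu_m(n-1)P\big|>\frac{\zeta nP}4\Big]\le2e^{-c_0\min\{\zeta^2n^2/K,\ \zeta n/d\}}=e^{-\omega(\lambda)}.
\]
Given the codebook, $\be_m^H\hat\Sg\be_m$ is distributed as $(\be_m^H\Sg\be_m)\Gamma/L$.

On $\mathcal G$ and outside the Bernstein event, a message with $\mu_m=0$ is listed only if $\Gamma/L\ge1+g'$, where $g'=(1-3\zeta)g/(1+\zeta g)$. By the Chernoff bound, this has probability at most $e^{-L\phi(g')}$. Since $\phi(x)/x^2$ is decreasing, $L\phi(g')\ge(1+\delta/2)\lambda$ for small $\zeta$. The expected number of false alarms on $\mathcal G$ is thus $o(Me^{-\lambda})=o(K)$.

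Likewise, a transmitted message is missed only if $\Gamma/L\le1-\zeta g/(4+4g)$. By Chebyshev's inequality, this has probability $\mathcal O(1/(Lg^2))\to0$.
\end{IEEEproof}

For the converse, let $\Sg_{-k}=\Sg-\bx_{W_k}\bx_{W_k}^H$ and $\gamma_k=\bx_{W_k}^H\Sg_{-k}^{-1}\bx_{W_k}$.

\begin{Lemma}\label{lem:test}
Let the lists have size $\mathcal O(K)$, and let $\lambda\to\infty$, $\gamma=\mathcal O(1)$, and $L\phi(\gamma)\le(1-\delta)\lambda$. Then $\Pb[W_k\in\hat\cW,\ \gamma_k\le\gamma]\to0$, uniformly over codes and numbers of active users.
\end{Lemma}
\begin{IEEEproof}
Consider the auxiliary law under which the columns of $\mathbf Y$ have covariance $\Sg_{-k}$. Under this law $\mathbf Y$ is independent of $W_k$, so $W_k\in\hat\cW$ has probability $\mathcal O(e^{-\lambda})$. Under the true law, given the messages, the log-likelihood ratio is distributed as $\gamma_k\Gamma-L\ln(1+\gamma_k)$. If $\gamma_k\le\gamma$, its mean is at most $(1-\delta)\lambda$ and its variance is at most $L\gamma^2=\mathcal O(\lambda)$. Splitting according to whether it exceeds $(1-\delta/2)\lambda$ gives the bound $\mathcal O(1/\lambda)+\mathcal O(e^{-\delta\lambda/2})$.
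\end{IEEEproof}

Part 1 of Theorem~\ref{thm:su} follows by applying Lemma~\ref{lem:thr} to the worst value of $\Ka$ in $[K_l,K_u]$. Part 2 follows from Lemma~\ref{lem:test} with $K=K_u$, since $\gamma_k\le nP$.

\section{Two Auxiliary Lemmas}\label{app:aux}

Let $\mathbf G\in\mathbb C^{n\times t}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. We use the standard fact that, for an absolute constant $c_1$, all its singular values lie in $[\sqrt t-c_1\sqrt n,\sqrt t+c_1\sqrt n]$ with probability at least $1-2e^{-n}$; see \cite[Theorem~4.6.1]{Ver}, whose proof also covers complex entries.

\begin{Lemma}\label{lem:W}
Let $t/n\to\infty$ and $t'=t-n$. Let $f$ be the density of $\bS=\mathbf G\mathbf G^H$, and put $\bN=\bS/t-\bI$.

(a) $f(\bS)\le(2\pi t')^{-n^2/2}\exp\{-t'\tr\phi(\bS/t'-\bI)\}$.

(b) If $w\ge1$ and $w^3t=o(n^2)$, then $f(\bS)\le e^{o(n^2)}\mathcal N_{t'}(\bS-t'\bI)$ with probability at least $1-e^{-wt}$.

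(c) The covariance of $\bN$ in $\mathbb H$ is $1/t$ times the identity. For every orthogonal projection $\Pi$ on $\mathbb H$, we have $t\|\Pi\bN\|_F^2=\operatorname{rank}\Pi+\op(n^2)$. W.h.p., the density of $\bN$ evaluated at $\bN$ is at most $(t/2\pi e)^{n^2/2}e^{o(n^2)}$.
\end{Lemma}
\begin{IEEEproof}
(a) In our normalization, the complex Wishart density \cite{Goo} is
\[
f(\bS)=\frac{|\bS|^{t'}e^{-\tr\bS}}{(2\pi)^{n(n-1)/2}\prod_{i=0}^{n-1}(t'+i)!}.
\]
Use $(t'+i)!\ge\sqrt{2\pi t'}\,(t'/e)^{t'}t'^{\,i}$.

(b) Let $x_i$ be the eigenvalues of $\bS/t'-\bI$. Since $\phi(x)\ge x^2/2-(x^+)^3/3$, it suffices by (a) to show $t\sum_i(x_i^+)^3=o(n^2)$. Let $\sqrt t\,r_i\ge0$ be the amount by which the $i$th singular value of $\mathbf G$ exceeds $\sqrt t+c_1\sqrt n$. Then $t\sum_ir_i^2$ is the squared Frobenius distance from $\mathbf G$ to an operator-norm ball of probability at least $1/2$. By the Gaussian isoperimetric inequality \cite[Section~1.1]{LT}, $\sum_ir_i^2\le w$ with probability at least $1-e^{-wt}$. Since $x_i^+=\mathcal O(\sqrt{n/t}+r_i+r_i^2)$, on this event
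\[
t\sum_i(x_i^+)^3=\mathcal O\big(n^2\sqrt{n/t}+w^3t\big)=o(n^2).
\]

(c) The matrix $\bN$ is the average of $t$ independent copies of $\mathbf z\mathbf z^H-\bI$ with $\mathbf z\sim\mathcal{CN}(\mathbf 0,\bI)$. Each copy is centered and isotropic in $\mathbb H$, and its norm has fourth moment $\mathcal O(n^4)$. So $t\|\Pi\bN\|_F^2$ has mean $\operatorname{rank}\Pi$ and variance $\mathcal O(n^4/t+n^2)$. Consequently $t\sum_ix_i^2=(1+o(1))n^2$ w.h.p. Also $\max_i|x_i|=o(1)$ w.h.p. The exponent in (a) is therefore $-n^2/2+o(n^2)$, which proves the last claim.
\end{IEEEproof}

\begin{Lemma}\label{lem:cut}
Let $\xi_1,\dots,\xi_K$ be independent random vectors in a Euclidean space, with $\E\|\xi_k\|^2\le v$ and $\E\langle\xi_k,y\rangle^2\le v\|y\|^2/d$ for all $y$. If $K/d\to0$, then
\[
\Xi:=\E\max_{\cA\subset[K]}\ \sum_{k,l\in\cA,\ k\ne l}\langle\xi_k,\xi_l\rangle=o(Kv).
\]
\end{Lemma}
\begin{IEEEproof}
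Let $\mathcal I$ be a uniformly random subset of $[K]$, and write $y_\cB=\sum_{l\in\cB}\xi_l$. The sum over pairs equals $4\E_{\mathcal I}\langle y_{\cA\cap\mathcal I},y_{\cA\setminus\mathcal I}\rangle$. Hence
\[
\Xi\le4\,\E\max_{\cB\subset\mathcal I^c}\sum_{k\in\mathcal I}|\langle\xi_k,y_\cB\rangle| .
\]
Condition on $\mathcal I$ and on the vectors outside $\mathcal I$. Let $z=\sum_{k\in\mathcal I}\varepsilon_k\xi_k$ with independent random signs $\varepsilon_k$. Symmetrization and the contraction principle \cite[Theorem~4.12]{LT} give
\[
\Xi/4\le K\sqrt{v/d}\ \E\max_\cB\|y_\cB\|+4\,\E\max_{\cB\subset\mathcal I^c}|\langle z,y_\cB\rangle| .
\]
The first expectation is at most $\sqrt{Kv+\Xi}$. The second is at most $\E\sum_{l\notin\mathcal I}|\langle z,\xi_l\rangle|\le K\sqrt{v/d}\sqrt{Kv}$. Thus $x=\Xi/(Kv)$ satisfies $x\le20\sqrt{(K/d)(1+x)}$, and $x\to0$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}: Achievability}\label{app:ach}

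It suffices to treat $\epsilon=0$. For $\epsilon>0$, map $\lfloor\epsilon M\rfloor$ messages to the zero vector and never list them. The other messages form a system with nominal number of users $(1-\epsilon)K$ and net payload $\lambda+o(1)$.

So assume $C(\rho,s)\ge(1+\delta)\beta$. It is enough to prove the claim along a further subsequence of any subsequence, so let $\beta\to\beta_0\in[0,\infty]$. If $\beta_0=0$, then $\rho\ge(1+\delta)\beta$ means $Lg^2/2\ge(1+\delta)\lambda$. As $g\le n/K\to0$, Lemma~\ref{lem:thr} applies to every value $\Ka=(1+o(1))K$. From now on let $\beta_0>0$.

\subsection{The Decoder}

Choose $K^+=(1+o(1))K$ with $\Ka\le K^+$ w.h.p. Given a matrix $\Ps\succ0$ specified below, the decoder minimizes
\begin{equation}\label{eq:LS}
\Big\|\Ps^{-1/2}\Big(\hat\Sg-\bI-\sum_{m\in\mathcal S}\bx_m\bx_m^H\Big)\Ps^{-1/2}\Big\|_F
\end{equation}
over multisets $\mathcal S$ of at most $K^+$ messages. It lists the distinct elements of a minimizer.

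Let $\cW_1$ be the set of messages chosen by exactly one user. W.h.p.\ $|\cW_1|=(1-o(1))K$, and we fix such messages. Put $\cA=\cW_1\setminus\mathcal S$. It suffices to show that $|\cA|<\eta K$ w.h.p.\ for every fixed $\eta>0$, since then both error probabilities vanish.

There are $e^{o(K\lambda)}$ possible sets $\cA$. Fix one with $|\cA|\ge\eta K$. A multiset that misses exactly $\cA$ consists of $\cW_1\setminus\cA$ and at most $b=|\cA|+o(K)$ further messages outside $\cA$. The number of such multisets is at most
\begin{equation}\label{eq:count}
\binom{M+b}{b}\le\exp\{|\cA|\lambda+o(K\lambda)\}.
\end{equation}
None of them involves a codeword of $\cA$. We also use that a ball of radius $r$ in $\mathbb H$ has volume at most $(2\pi er^2/n^2)^{n^2/2}$.

\subsection{The Case $\beta_0=\infty$}

Proposition~\ref{prop:C}(a) gives $\ln\rho\ge(1+\delta/2)\beta$ for large $n$. Draw the codewords independently from $\mathcal{CN}(\mathbf 0,\frac P2\bI)$ conditioned on the power constraint, which has probability at least $1/2$. Take $\Ps=\bI$ and $r^2=4\beta n^2(1+s)^2/L$.

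Since $\E[\|\hat\Sg-\Sg\|_F^2\mid\Sg]=(\tr\Sg)^2/L\le r^2/\beta$, we have $\|\hat\Sg-\Sg\|_F\le r$ w.h.p. The covariance of the minimizer is then within $2r$ of $\Sg$. Given the codewords outside $\cA$, missing exactly $\cA$ thus forces $\sum_{m\in\cA}\bx_m\bx_m^H$ into a fixed union of balls of radius $2r$, whose number is bounded by \eqref{eq:count}. By Lemma~\ref{lem:W}(a), this sum has density at most $2^{|\cA|}(\pi(|\cA|-n)P^2/2)^{-n^2/2}$. Summing over $\cA$, the probability is at most
\[
e^{(1+o(1))K\lambda}\big(\mathcal O(\beta/\rho)\big)^{n^2/2}=\exp\Big\{\frac{n^2}2\big((1+o(1))\beta-\ln\rho\big)\Big\}\to0 .
\]

\subsection{The Case $0<\beta_0<\infty$}

Here $K=\Theta(n^2/\lambda)$. By discarding antennas and passing to a subsequence, assume $\rho\to\rho_0\in(0,\infty)$ and $s\to s_0\in[0,\infty]$. Then $L\ge\rho K$, so $L/n\to\infty$.

There is a fixed profile whose value is at least $(1+\delta/2)\beta$ for large $n$. This follows from Proposition~\ref{prop:C}(d) together with part (b) if $s_0=0$, with parts (a) and (c) if $s_0=\infty$, and with the definition of $C(\rho_0,s_0)$ otherwise. Shrinking the profile slightly, we may also assume $\sum_j\nu_jp_{cj}<1$. Its coefficients $b_{cj}$ are bounded uniformly in $s$.

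Divide the messages evenly into $T$ classes, and the channel uses into segments of lengths $\nu_jn+\mathcal O(1)$. Let $\mathbf D_c$ be diagonal with entry $Pp_{cj}$ on segment $j$. For $m$ in class $c$, let $\bx_m=\mathbf D_c^{1/2}\mathbf z_m$ with independent $\mathbf z_m\sim\mathcal{CN}(\mathbf 0,\bI)$. As in \cite{Pol}, a user whose codeword violates the power constraint sends zero. This happens to some active user with probability $Ke^{-\Omega(n)}\to0$, so we may ignore it. Take
\[
\Ps=\bI+\frac KT\sum_c\mathbf D_c,\qquad \mathbf B_c=\Ps^{-1}\mathbf D_c,\qquad \La=\Ps^{-1/2}\Sg\Ps^{-1/2}.
\]
On segment $j$, the matrix $\mathbf B_c$ has entry $Pb_{cj}/(1+s)=\mathcal O(1/K)$.

\emph{Step 1: The sampling error.} We first show that $\|\La-\bI\|=\op(1)$. W.h.p.\ each class contains $(1+o(1))K/T$ messages of $\cW_1$, and these contribute $\frac KT\mathbf B_c+\op(1)$ in operator norm. Given the messages, the repeated ones contribute a matrix whose mean has norm $\op(1)$. The expected squared Frobenius norm of its fluctuation is $\mathcal O(n^2K^{-2}\E\sum_m\mu_m(\mu_m-1))=\mathcal O(n^2/M)=\mathcal O(\lambda e^{-\lambda})$, where $\mu_m$ is the multiplicity of $m$. This proves the claim.

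Next, $\mathbf E=\Ps^{-1/2}(\hat\Sg-\Sg)\Ps^{-1/2}$ equals $\La^{1/2}\bN\La^{1/2}$, where $\bN$ is as in Lemma~\ref{lem:W} with $t=L$ and is independent of the codewords. The map $\bN\mapsto\mathbf E$ has Jacobian $|\La|^n$. By Lemma~\ref{lem:W}(c), there is an event $\mathcal G$ that holds w.h.p., does not depend on $\cA$, and has two properties. First, $\|\mathbf E\|_F\le r$ on $\mathcal G$, where $r^2=(1+o(1))n^2/L$. Second, given the codewords, the density of $\mathbf E$ restricted to $\mathcal G$ is at most $e^{o(n^2)}\mathcal N_{1/L}$.

\emph{Step 2: The missed codewords.} Let $\cA$ contain $t_c$ messages of class $c$. Fix a small $\zeta>0$ and call a class large if $t_c\ge\zeta K$. Condition on all codewords except those of $\cA$ in large classes. For a large class, let $\bS_c$ be the sum of $\mathbf z_m\mathbf z_m^H$ over its $t_c$ missed messages. On $\mathcal G$, the minimum of \eqref{eq:LS} is at most $r$. So missing exactly $\cA$ forces
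\[
\mathbf R=\mathbf E+\sum_{c\text{ large}}\mathbf B_c^{1/2}\bS_c\mathbf B_c^{1/2}
\]
into a fixed union $\mathcal U$ of balls of radius $r$, whose number is bounded by \eqref{eq:count}.

Apply Lemma~\ref{lem:W}(b) to each $\bS_c$ with $w=\lambda^{1/4}$. The exceptional events have total probability at most $2^{K^+}Te^{-w\zeta K}\to0$, even when summed over all $\cA$. Outside them and on $\mathcal G$, we may replace $\mathbf E$ and the $\bS_c$ by independent Gaussian matrices at the cost of a factor $e^{o(n^2)}$. Then $\mathbf R$ has independent Gaussian coordinates. In the block of segments $(i,j)$ their variance is
\[
v_{ij}=\frac1L\Big(1+\rho\sum_{c\text{ large}}\frac{t_c-n}{K}\,b_{ci}b_{cj}\Big).
\]

Put $\theta_c=\min\{1,Tt_c/K\}$. The function $\sum_{i,j}\nu_i\nu_j\ln(1+\frac\rho T\sum_c\theta_cb_{ci}b_{cj})$ is concave on $[0,1]^T$. By \eqref{eq:val}, it is at least $(1+\delta/2)\beta\sum_c\theta_c/T$ at the vertices, and hence everywhere. It follows that
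\begin{equation}\label{eq:Fach}
\sum_{i,j}\nu_i\nu_j\ln(Lv_{ij})\ge(1+\delta/2)\beta|\cA|/K-\mathcal O(\zeta)-o(1).
\end{equation}

\emph{Step 3: The volume bound.} The standardized squared norm of $\mathbf R$ is chi-square with $n^2$ degrees of freedom. It is below $(1-\zeta)n^2$ with probability at most $e^{-\zeta^2n^2/4}$. Otherwise the density of $\mathbf R$ is at most $e^{-(1-\zeta)n^2/2}$ times its peak. Multiplying by the volume of $\mathcal U$ and using \eqref{eq:count} and \eqref{eq:Fach}, we obtain
\[
\Pb[\mathbf R\in\mathcal U]\le e^{-\zeta^2n^2/4}+\exp\Big\{\frac{n^2}2\Big(-\frac{\delta\beta\eta}2+\mathcal O(\zeta)+o(1)\Big)\Big\}.
\]
For small $\zeta$ this is $e^{-\Omega(n^2)}$. It absorbs the factor $e^{o(n^2)}$ and the union over the $e^{o(n^2)}$ sets $\cA$.

\section{Proof of Theorem~\ref{thm:main}: Converse}\label{app:conv}

Choose the values of the common randomness and of $\Ka=(1+o(1))K$ that minimize the misdetection probability. By Proposition~\ref{prop:C}(d), after decreasing $\delta$ we may thus assume that the code is deterministic and $\Ka=K$. The lists have size $\mathcal O(K)$. Passing to a subsequence, let $\beta\to\beta_0\in[0,\infty]$. A subscript $\epsilon$ on $g$ or $\rho$ means that $K$ is replaced by $K_\epsilon=(1-\epsilon)K$. The hypothesis and Proposition~\ref{prop:C}(a) give
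\begin{equation}\label{eq:hyp}
(1+\delta)\ln(1+\rho_\epsilon)\le(1-\epsilon)\beta,\qquad (1-\epsilon)\rho\le\rho_\epsilon\le\rho/(1-\epsilon).
\end{equation}

\subsection{The Case $\beta_0=0$}

By \eqref{eq:hyp}, $Lg_\epsilon^2/2\le(1+o(1))\lambda/(1+\delta)$, and $g_\epsilon\to0$. So Lemma~\ref{lem:test} applies to $\gamma=(1+\delta')g_\epsilon$ for a small constant $\delta'>0$. Let $\cB=\{k:\gamma_k>\gamma\}$ and $\boldsymbol\Theta=\sum_{k\in\cB}\bx_{W_k}\bx_{W_k}^H$. Since $\bx_{W_k}^H\Sg^{-1}\bx_{W_k}=\gamma_k/(1+\gamma_k)$ and $\Sg\succeq\bI+\boldsymbol\Theta$, Jensen's inequality gives
\begin{equation}\label{eq:lev}
|\cB|\frac{\gamma}{1+\gamma}\le\tr\big(\boldsymbol\Theta(\bI+\boldsymbol\Theta)^{-1}\big)\le\frac{n|\cB|P}{1+|\cB|P}.
\end{equation}
Hence $|\cB|\le K_\epsilon(1+\gamma)/(1+\delta')$ for large $n$, for every choice of messages. By Lemma~\ref{lem:test}, $\liminf P_{\rm MD}\ge1-(1-\epsilon)/(1+\delta')>\epsilon$.

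\subsection{The Case $\beta_0>0$}

A receiver can ignore antennas, so we may increase $L$ as long as the hypothesis holds. Since $C(\rho,s)\le\rho$, we may thus assume that $\rho$ is bounded away from zero. Then $L/n\to\infty$. If $\beta_0<\infty$, then $\rho=\mathcal O(1)$ by \eqref{eq:hyp}.

Fix a large integer $J$. We show that w.h.p.\ fewer than $(1-\epsilon-1/J)K$ users are decoded, which proves the theorem.

\emph{Step 1: Regularizing the covariance.} Put $\kappa=(n/K)^{1/4}\to0$. Call the first $K_0=\lceil\kappa K\rceil$ users anchors, and let $\Sg_0=\bI+\sum_{k\le K_0}\bx_{W_k}\bx_{W_k}^H$. Put $q_m=\bx_m^H\Sg_0^{-1}\bx_m$, and call message $m$ heavy if $q_m>\kappa$.

The leverage scores of the first $K_0+1$ users are exchangeable and sum to at most $n$. The last of them equals $q_m/(1+q_m)$ with $m=W_{K_0+1}$. Hence the expected fraction of heavy messages is at most $2n/(\kappa K_0)\le2\kappa^2$. W.h.p.\ this fraction is at most $\kappa$. We condition on such anchor messages from now on.

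For $k>K_0$, let $\tilde\bx_k=\mathbf 0$ if $W_k$ is heavy and $\tilde\bx_k=\bx_{W_k}$ otherwise. Let $\mathbf Y'$ be $\mathbf Y$ with the signals of the heavy non-anchor users removed. Its conditional covariance and the mean of that covariance are
\[
\Sg'=\Sg_0+\sum_{k>K_0}\tilde\bx_k\tilde\bx_k^H,\qquad \Ps=\Sg_0+(K-K_0)\boldsymbol\Theta,\qquad \boldsymbol\Theta=\E\,\tilde\bx_k\tilde\bx_k^H .
\]
Put $\bu_k=\Ps^{-1/2}\tilde\bx_k$ and $\La=\Ps^{-1/2}\Sg'\Ps^{-1/2}$. The vectors $\bu_k$ are i.i.d. Arguing as in \eqref{eq:lev}, we have
\begin{equation}\label{eq:u}
\|\bu_k\|^2\le\kappa,\qquad \E\|\bu_k\|^2\le\frac{nP}{1+(K-K_0)P}=(1+o(1))g .
\end{equation}
Hence $\E\La=\bI$ and $\E\|\La-\bI\|_F^2\le(K-K_0)\E\|\bu_k\|^4\le\kappa n$.

We also need a lower bound on $|\La|$. For every $\mathbf B\succeq\Sg_0$ we have $\tilde\bx_k^H\mathbf B^{-1}\tilde\bx_k\le\kappa$, so
\[
\E\ln|\mathbf B+\tilde\bx_k\tilde\bx_k^H|\ge\ln|\mathbf B|+\frac{\tr(\mathbf B^{-1}\boldsymbol\Theta)}{1+\kappa}\ge\ln\Big|\mathbf B+\frac{\boldsymbol\Theta}{1+\kappa}\Big| .
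\]
Applying this to one user at a time gives $\E\ln|\La|\ge-\kappa n$. The nonnegative variable $\tr(\La-\bI)-\ln|\La|$ therefore has mean at most $\kappa n$. Since also $\tr(\La-\bI)=\op(n)$, we obtain $\ln|\La|=\op(n)$.

Let $\bS=\Ps^{-1/2}\mathbf Y'\mathbf Y'^H\Ps^{-1/2}/L$. Then $\bS=\La^{1/2}(\bI+\bN)\La^{1/2}$, where $\bN$ is as in Lemma~\ref{lem:W} with $t=L$ and is independent of the message vector $W$. By Lemma~\ref{lem:W}(c), the conditional density of $\bS$ satisfies w.h.p.
\begin{equation}\label{eq:p}
\ln p(\bS\mid W)\le\frac{n^2}2\ln\frac{L}{2\pi e}+o(n^2).
\end{equation}
Write $\bS=\La+\bN+\mathbf E$, so that $\mathbf E=(\La^{1/2}-\bI)\bN\La^{1/2}+\bN(\La^{1/2}-\bI)$. Isotropy of $\bN$ gives $\E[\|\mathbf E\|_F^2\mid W]\le2\|\La-\bI\|_F^2(\tr\La+n)/L$. Hence
\begin{equation}\label{eq:E}
L\|\mathbf E\|_F^2=\op(n^2).
\end{equation}

\emph{Step 2: A bound that holds for all subsets.} Work in an eigenbasis of $\Ps\succeq\bI$. Segment $j\in[J]$ consists of the $n_j$ eigenvectors whose eigenvalue $\sigma$ satisfies $1/\sigma\in(\frac{j-1}J,\frac jJ]$. Empty segments are omitted. Let $a_{kj}$ be the squared norm of $\bu_k$ on segment $j$.

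Call user $k$ regular if it is not an anchor, its message is not heavy, and $\|\bu_k\|^2\le Jg$. By \eqref{eq:u} and the law of large numbers, w.h.p.\ at most $2K/J$ users are not regular. For a set $\cA$ of regular users, define
\[
V_{ij}(\cA)=L\sum_{k\in\cA}\frac{a_{ki}a_{kj}}{n_in_j},\qquad
\mathbf R_\cA=\bN+\mathbf E+\sum_{k\in\cA}\bu_k\bu_k^H .
\]
Note that $\mathbf R_\cA$ equals $\bS$ minus a function of the messages $W_{\cA^c}$.

For $i\le j$, let $\Pi_{ij}$ project $\mathbb H$ onto the matrices supported on blocks $(i,j)$ and $(j,i)$. Its rank $d_{ij}$ is $n_i^2$ if $i=j$ and $2n_in_j$ otherwise. For a fixed pair $(i,j)$, put $\xi_k=\Pi_{ij}(\bu_k\bu_k^H)$ if $k$ is regular and $\xi_k=0$ otherwise. Then
\[
\|\xi_k\|_F^2\le v:=J^2g^2,\qquad LKv=J^2\rho n^2,\qquad L\sum_{k\in\cA}\|\xi_k\|_F^2=d_{ij}V_{ij}(\cA).
\]
Let $Q$ be the second-moment operator of $\xi_k$ for $k>K_0$, acting on the range of $\Pi_{ij}$. Let $d=K\sqrt\lambda$ and
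\[
\Omega_{ij}=\big({\rm id}+(d/v)Q\big)^{-1/2}.
\]
This contraction damps the few directions in which the $\xi_k$ can add up coherently. It satisfies $\ln\det\Omega_{ij}\ge-d/2=-o(K\lambda)$, and the vectors $\Omega_{ij}\xi_k$ meet the assumptions of Lemma~\ref{lem:cut}. So, uniformly in $\cA$,
\begin{equation}\label{eq:sig}
L\Big\|\Omega_{ij}\sum_{k\in\cA}\xi_k\Big\|_F^2\le d_{ij}V_{ij}(\cA)+\op(\rho n^2).
\end{equation}
By the isotropy and independence of $\bN$, the cross term satisfies $L\,\E\sum_k|\langle\bN,\Omega_{ij}^2\xi_k\rangle|\le K\sqrt{Lv}=Jn\sqrt{\rho K}$. If $\beta_0<\infty$, this is $o(n^2)$. Combining it with \eqref{eq:E}, \eqref{eq:sig}, and Lemma~\ref{lem:W}(c), we find that w.h.p., for all $\cA$ and $i\le j$,
\begin{equation}\label{eq:norm}
L\|\Omega_{ij}\Pi_{ij}\mathbf R_\cA\|_F^2\le
\begin{cases}
d_{ij}(1+V_{ij}(\cA))+o(n^2),&\beta_0<\infty,\\
\mathcal O((1+\rho)n^2),&\beta_0=\infty.
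\end{cases}
\end{equation}
The second line needs only the triangle inequality.

\emph{Step 3: The rate of every decoded subset.} For a set $\cA$ of non-anchor users and variances $\mathbf v=(v_{ij})$, define the probability density
\[
q_{\cA,\mathbf v}(\bS\mid W_{\cA^c})=\prod_{i\le j}\det\Omega_{ij}\cdot\mathcal N_{v_{ij}}(\Omega_{ij}\Pi_{ij}\mathbf R_\cA).
\]
If $\beta_0=\infty$, take $v_{ij}=(1+\rho)/L$ and put $F(\cA)=\ln(1+\rho)$. If $\beta_0<\infty$, put
\[
F(\cA)=\sum_{i,j}\frac{n_in_j}{n^2}\ln(1+V_{ij}(\cA)),
\]
and let $Lv_{ij}$ be the smallest number $e^{h/n}$, $h=0,1,\dots$, that is at least $1+V_{ij}(\cA)$. Since $V_{ij}\le J^2\rho n^2$, the vector $\mathbf v$ ranges over a fixed grid of size $n^{\mathcal O(1)}$. In both cases, \eqref{eq:p} and \eqref{eq:norm} show that w.h.p.\ every set $\cA$ of regular users has a grid point $\mathbf v$ with
\begin{equation}\label{eq:llr}
\ln\frac{p(\bS\mid W)}{q_{\cA,\mathbf v}(\bS\mid W_{\cA^c})}\le\frac{n^2}2F(\cA)+o(K\lambda).
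\end{equation}

Now fix $\cA$, $\mathbf v$, and $\zeta>0$. The statistic $\bS$ is sufficient for $\mathbf Y'$. When no message of $\cA$ is heavy, the law of $\mathbf Y-\mathbf Y'$ depends only on $W_{\cA^c}$. On that event, the list is therefore generated from $(\bS,W_{\cA^c})$ by a kernel that does not depend on $W_\cA$. Changing measure from $p$ to $q_{\cA,\mathbf v}$ and averaging over the uniform messages $W_\cA$ gives
\begin{align*}
&\Pb\big[\text{all users in $\cA$ are regular and decoded, and }p\le e^{|\cA|\lambda-\zeta K\lambda}q_{\cA,\mathbf v}\big]\\
&\qquad\le e^{|\cA|\lambda-\zeta K\lambda}\big(\mathcal O(K/M)\big)^{|\cA|}=e^{\mathcal O(K)-\zeta K\lambda}.
\end{align*}
The sum of these bounds over all $2^K$ sets and all grid points tends to zero. Let $\cD$ be the set of regular decoded users. As $\zeta$ is arbitrary, \eqref{eq:llr} shows that w.h.p.
\begin{equation}\label{eq:poly}
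\beta|\cA|/K\le F(\cA)+o(\beta)\qquad\text{for all }\cA\subset\cD .
\end{equation}

Suppose now that the high-probability events of this proof hold and that at least $(1-\epsilon-1/J)K$ users are decoded. Then $|\cD|\ge(1-\epsilon-3/J)K$. If $\beta_0=\infty$, taking $\cA=\cD$ in \eqref{eq:poly} contradicts \eqref{eq:hyp} for large $J$.

\emph{Step 4: Extracting a profile when $\beta_0<\infty$.} Let $\cA_0$ maximize $(1-1/J)\beta|\cA|/K-F(\cA)$ over $\cA\subset\cD$. The maximum is nonnegative, so \eqref{eq:poly} gives $|\cA_0|=o(K)$. Since $F$ is subadditive, every $\cA\subset\cD\setminus\cA_0$ satisfies
\begin{equation}\label{eq:feas}
F(\cA)\ge F(\cA\cup\cA_0)-F(\cA_0)\ge(1-1/J)\beta|\cA|/K .
\end{equation}
Choose $T=\lceil(1-\epsilon-4/J)K\rceil$ users from $\cD\setminus\cA_0$, and make each of them a class. Put
\[
\nu_j=\frac{n_j}n,\qquad p_{kj}=\frac Jj\cdot\frac{a_{kj}}{n_jP}.
\]
The eigenvalues of $\Ps$ on segment $j$ are at least $J/j$. Hence $\sum_j\nu_jp_{kj}\le\bu_k^H\Ps\bu_k/(nP)\le1$, so this is a profile.

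Since $\E\sum_{k>K_0}\bu_k\bu_k^H\preceq\bI-\Ps^{-1}$, the sum $\sum_{k>K_0}a_{kj}$ has mean at most $n_j(1-\frac{j-1}J)$. Its variance is at most $\kappa n_j$. So w.h.p.\ it is at most $n_j(1-\frac{j-2}J)$ for all $j$. Then $1+TP\bar p_j\le\frac Jj(1+\frac2J)$, and
\[
\frac{Pp_{kj}}{1+TP\bar p_j}\ge\frac{1}{1+2/J}\cdot\frac{a_{kj}}{n_j}.
\]
Evaluate \eqref{eq:val} with the parameters $\rho$ and $s$ of a system with $T$ users. The argument of each logarithm is at least $1+(1+2/J)^{-2}V_{ij}(\cA)$. By \eqref{eq:feas}, the value is at least $(1+2/J)^{-2}(1-1/J)\beta T/K$. In other words,
\[
\lambda^*(T)\ge(1+2/J)^{-2}(1-1/J)\lambda .
\]
Proposition~\ref{prop:C}(d) gives $\lambda^*(T)\le(1+\mathcal O(1/J))\lambda^*(K_\epsilon)$. For large $J$, this contradicts $\lambda\ge(1+\delta)\lambda^*(K_\epsilon)$ and completes the proof.

\section{Proof of Proposition~\ref{prop:sph}}\label{app:sph}

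Replacing $P$ by $P'$ can only decrease $\rho$, so assume $P=P'$. As in Appendix~\ref{app:conv}, we may assume $\Ka=K$ and $\rho=\Theta(1)$. Steps 1--3 there then give \eqref{eq:poly}.

Let $\bx$ be a uniformly chosen codeword and $a=\bx^H\Ps^{-1}\bx$. By Cauchy--Schwarz, $(nP)^2\le a\,\bx^H\Ps\bx$. By assumption, $\E\,\bx^H\Ps\bx\le(1+o(1))P\tr\Ps\le(1+o(1))nP(1+s)$. Hence $\E[g/a]\le1+o(1)$. Together with \eqref{eq:u}, this shows that the nonnegative variable $a/g+g/a-2$, restricted to messages that are not heavy, has mean $o(1)$. Thus $\|\bu_k\|^2/g\to1$ in probability.

Regular users have $\|\bu_k\|^2\le Jg$, so $\sum_{k\in\cD}\|\bu_k\|^4\le(1+o(1))Kg^2$ w.h.p. By Jensen's inequality,
\[
F(\cD)\le\ln\Big(1+\frac L{n^2}\sum_{k\in\cD}\|\bu_k\|^4\Big)\le\ln(1+\rho)+o(1).
\]
If the codes were $0$-reliable, then $|\cD|\ge(1-3/J)K$ w.h.p. For large $J$, \eqref{eq:poly} would then contradict $\beta\ge(1+\delta)\ln(1+\rho)$.

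\end{document}
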